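# A Winding Graph Approach to Lagrangian Vortex Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent vortices are commonly sought as clusters of fluid trajectories that stay close to one another. We cluster instead by the angle that two particles subtend at a third. For two-dimensional incompressible flows with general time dependence, we prove that the resulting graph identifies an unknown number of swirling vortices and their mixing background. The vortices may be non-convex and deforming, no length scale is supplied, and two particles per vortex suffice. The probability of a wrong edge is at most a constant times the time-averaged correlation decay of the background. When correlations decay as a power law with exponent below one, no method achieves a smaller order of error. The proof rests on a kinematic result: mixing forces triples of particles to wind around each other.

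## I. Introduction

Unsteady flows often contain vortices that carry their fluid over long distances while the surrounding fluid is stirred [1]. In the ocean and in the laboratory, these vortices must frequently be inferred from a modest number of tracked particles.

Hadjighasem, Karrasch, Teramoto and Haller [2] posed this task as the division of trajectories into coherent clusters and an incoherent background. They weighted each pair of particles by the inverse of its time-averaged distance, discarded distant pairs, and counted the clusters with an eigengap heuristic. They supported the method by numerical examples. Later work has refined the graph, the choice of parameters and the treatment of the background [3–8], or has turned to the topology of the trajectories [9,10]. To our knowledge, none of these methods comes with a bound on the probability of misclassifying vortex and background particles.

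Here we give a method with such a bound for planar flows. It rests on three principles.

**Principle 1** [Coherence indicator]. Two particles are compared through a third, the *probe*. The indicator is the range of the continuously tracked angle that they subtend at the probe.

**Principle 2** [Coherent structure]. A *coherent vortex* is a material region that subtends a bounded angle at every outside point.

**Principle 3** [Incoherence]. Particles in the *background* gradually forget their earlier positions.

**Problem 1.** From finitely many trajectories over $[0,T]$, determine the number of vortices and assign each particle to a vortex or to the background, with a proven error bound.

Principle 2 readily implies that the indicator stays bounded for two particles of one vortex. The difficulty is to exclude false vortices, because Principle 3 makes no reference to rotation. We show that it nevertheless forces winding.

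Section II describes the method, and Section III relates it to earlier work. Section IV gives the error bound, its optimality and an explicit example. The longer derivations are in the appendices.

## II. Method

### A. Input: Trajectories and their relative winding

Let $v(x,t)$ be a velocity field on the plane, piecewise continuous in $t$ and Lipschitz in $x$. Its flow preserves area on a material domain $M$ of finite area. We choose the time unit so that the Lipschitz constant is at most 1. We write $x(t)$ for the trajectory starting at $x$, and $V(t)$ for the advected image of a set $V$.

Let $\theta_{xz}(t)$ be a continuous argument of $x(t)-z(t)$. However close the two particles are,

$$|\dot\theta_{xz}|\le \frac{|v(x(t),t)-v(z(t),t)|}{|x(t)-z(t)|}\le 1. \tag{1}$$

For a time interval $I$, define the *winding distance* of $x$ and $y$ seen from the probe $z$ as

$$D_I(x,y\,|\,z)=\operatorname{osc}_{t\in I}\big[\theta_{xz}(t)-\theta_{yz}(t)\big],$$

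where osc denotes maximum minus minimum. This quantity does not depend on the branches of the arguments. It is objective, since a rotating observer adds the same angle to both terms. It satisfies the triangle inequality in $x,y$, grows with $I$, and is at most $2|I|$.

The data are $n$ trajectories recorded at times $0=t_0<\dots<t_{m-1}=T$, with gaps of at most 1. Recorded positions may have arbitrary errors of size at most $\nu$. We unwrap each recorded angle by taking its increments in $(-\pi,\pi]$. The resulting winding distance of particles $i,j$ from probe $l$, over all recorded times, is denoted by $\hat D_{ij|l}$.

### B. Vortices and background

Up to a null set, let $M$ be the disjoint union of vortices $V_1,\dots,V_k$, with $k\ge0$, and a background $B$. We choose the length unit so that $|B|\ge1$, and let $\mu$ be normalized area on $B$. A *window* is a closed subinterval of $[0,T]$.

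**(V) Coherence.** Each $V_a$ is a closed Jordan region. For every $t$ and every point $z\notin V_a(t)$, a continuous branch of $\arg(\,\cdot-z)$ has oscillation at most $\kappa$ on $V_a(t)$.

The default value $\kappa=2\pi$ covers every region whose exterior points each lie on a ray that misses it. This includes convex, star-shaped and crescent-shaped regions. Any region whose boundary has total absolute curvature at most $2\kappa$ also qualifies (Appendix A). The motion inside a vortex is unrestricted.

**(M) Mixing.** Let $X$ have law $\mu$. For $0\le s\le t\le T$ and complex Lipschitz functions $\phi,\psi$ on the plane,

$$\big|\operatorname{Cov}\big(\phi(X(s)),\psi(X(t))\big)\big|\le\rho(t-s)\,\|\phi\|\,\|\psi\|,$$

where $\|\phi\|=\sup|\phi|+\operatorname{Lip}\phi$. The function $\rho$ is nonincreasing, equals 1 on $[0,1]$, and tends to zero at an arbitrary rate. We set

$$\bar\rho(T)=\frac1T\int_0^T\rho(t)\,dt .$$

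A time-periodic flow satisfies (M) whenever its period map is mixing on a bounded invariant set $B$. Indeed, the test functions of norm at most 1 form a compact family on bounded sets, so their correlations decay uniformly. For an area-preserving $C^2$ period map, Pesin's theorem [11] splits the set with positive Lyapunov exponent, up to a null set, into countably many pieces, each mixing under some iterate.

**(S) Swirl.** There are marker particles $c_a\in V_a$ and constants $L_0,p_0>0$ such that

$$\mu\{z: D_I(c_a,c_b\,|\,z)\ge6\kappa+7\}\ge p_0$$

for all $a\ne b$ and all windows $I$ of length $L_0$.

Thus some fraction of the background, however small, circles one vortex relative to the other. This holds when one of the two vortices keeps spinning relative to the line joining them (Appendix A). We use (S) only to tell different vortices apart.

### C. Winding graph construction

Fix a set of $q$ particles as probes. The *voters* for a pair $i\ne j$ are the probes other than $i$ and $j$. A voter $l$ *accepts* the pair if $\hat D_{ij|l}\le2\kappa+1$. We join the pair if more than half of its voters accept it. This defines the adjacency matrix $A$ of the *winding graph*, with $A_{ii}=1$.

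> **Algorithm 1.**
> 1. Compute the unwrapped angles between all particles and all probes.
> 2. Form the winding graph.
> 3. Report each connected component with at least two nodes as a vortex, and the isolated nodes as background.

The cost is $O(n^2qm)$. The threshold is an angle, so vortices of very different sizes are treated alike.

### D. Large data sets

For large $n$, suppose that we seek vortices holding at least $\eta n$ particles. We use a variant of the random pivot rule of correlation clustering [12].

> **Algorithm 2.**
> 1. Draw $h$ pivots independently and uniformly from the particles.
> 2. Assign each particle to the first pivot to which it is joined, if there is one.
> 3. Report groups with more than $\eta n/2$ members as vortices, and all other particles as background.

Only edges to pivots are computed, so the cost is $O(nhqm)$.

## III. Related previous work

### A. Clustering by distance or velocity

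The method of [2] is close in spirit to fuzzy trajectory clustering [3]. Its successors include coherent structure coloring [4], spectral clustering with optimized parameters [5], and density-based clustering of noisy trajectories [6]. These methods have been validated numerically, and they are not confined to two dimensions. Section IV E exhibits a mixing flow in which two particles of one vortex are, at every instant, farther from each other than from a particle of another vortex.

### B. Operator methods

Space-time diffusion maps [7] and finite-element schemes [8] approximate the dynamic Laplacian, whose spectrum controls the boundary size of advected sets [13]. This theory concerns an operator, which is approached as the spatial sampling is refined. Our bounds concern the labels of individual particles and hold at fixed, small $n$.

### C. Braids and winding numbers

The closest earlier work is that of Allshouse and Thiffeault [9]. They enclose pairs of trajectories in loops and examine which other trajectories entangle these loops. The idea that a vortex is a bundle of trajectories not entangled by outsiders is theirs. Yeung, Cohen-Steiner and Desbrun [10] relate Burau eigenvectors to the Nielsen–Thurston components of the sampled braid. We add a proof that the sampled trajectories reveal the vortices of the underlying flow, with an error rate.

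Pairwise winding is a classical invariant of area-preserving maps [14], and relative rotation has been used as a diagnostic for sparse data [15]. On the torus, bounded deviation from a mean rotation is known to obstruct weak mixing [16,17]. Proposition 1 below is a finite-time result in that spirit. It allows aperiodic flows and needs no mean rotation.

## IV. Results

### A. Mixing forces winding

**Proposition 1.** *Assume (M). For every $R>0$ there are $L\ge1$ and $p>0$, depending only on $R$ and $\rho$, with the following property. For every trajectory $y$ and every window $I$ of length $L$,*

$$\mathbb P\big(D_I(X,y\,|\,Z)>R\big)\ge p,$$

*where $X$ and $Z$ are independent with law $\mu$.*

The mechanism is exchange symmetry. Exchanging two background particles leaves their joint law unchanged but shifts their angle by $\pi$. Mixing makes averages of this angle over distant time blocks nearly uncorrelated, so these averages cannot all agree. The disagreement recurs on every sufficiently separated time scale, and its variances add. Appendix B gives the proof.

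### B. Recovery of vortices and background

We allow the following sampling.

- Vortex particles are placed arbitrarily. If $\nu>0$, they stay at least $20\nu$ from the boundary of their vortex.
- Background particles are independent, with densities at most $\sigma$ relative to $\mu$.
- The probes are fixed before the background positions are drawn. For every pair, a fraction at least $1/2+\gamma$ of the voters lies in the background, with $\gamma>0$.

If the particles are uniform in $M$ and $|B|>|M|/2$, Hoeffding's inequality gives the last condition, for a suitable $\gamma$, except with probability exponentially small in $q$.

**Theorem 1.** *Assume (V), (M) and (S). There are constants $C$ and $\nu_0>0$, depending only on $\kappa,\rho,L_0,p_0$, such that for $\nu\le\nu_0$:*

*(a) Any two particles in the same vortex are joined.*

*(b) Any other two particles are joined with probability at most*

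$$\varepsilon=C\sigma^2\gamma^{-1}\,\bar\rho(T). \tag{2}$$

*(c) With probability at least $1-n^2\varepsilon/2$, Algorithm 1 reports exactly the particle sets of the vortices that contain at least two particles. If the hypotheses hold for all $T$ with the same constants, this happens almost surely for all sufficiently long records.*

*Proof.* Let $x,y\in V_a$ and $z\notin V_a$. The map $(w,t)\mapsto w(t)-z(t)$ does not vanish on the simply connected set $V_a\times[0,T]$, so it has a continuous argument $\Theta$. By (V), $|\Theta(x,t)-\Theta(y,t)|\le\kappa$ for all $t$. Hence

$$D_{[0,T]}(x,y\,|\,z)\le2\kappa. \tag{3}$$

If a separation has length at least $20\nu$, its recorded direction is wrong by at most $\arcsin(1/10)<1/8$. By (1), the unwrapping is then correct as well. The error in the difference of two such angles is at most $1/4$, and the error in its oscillation is at most $1/2$. Every background voter therefore accepts the pair, which proves (a).

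For (b), we first show that for suitable $L\ge1$ and $p>0$, every window $I$ of length $L$ satisfies

$$\mathbb P\big(D_I(X,y\,|\,Z)\ge2\kappa+7\big)\ge p \tag{4}$$

in both of the following cases, with $Z$ of law $\mu$:

1. $X$ is independent of $Z$ with law $\mu$, and $y$ is any fixed trajectory.
2. $X$ and $y$ are fixed particles in different vortices.

Case 1 is Proposition 1. Case 2 follows from (S), (3) and the triangle inequality, which loses at most $4\kappa$. We take the larger of the two window lengths and the smaller of the two probabilities.

Set $\delta=(p/16\pi)^{1/2}$. Call a window of length $L$ *decisive* if $D_I(X,y|Z)>2\kappa+6$ and $Z$ starts the window farther than $\delta$ from both $X$ and $y$. Appendix C shows that (4) implies

$$\mathbb P(\text{no decisive window})\le C\bar\rho(T),\qquad C=2\cdot10^5\,L\,e^{4L}p^{-3}. \tag{5}$$

During a decisive window, both separations stay above $\delta e^{-L}$. Put $\nu_0=\delta e^{-L}/20$. Measurement errors then change the oscillation on this window by at most $1/2$. Every time in the window is within 1 of a recorded time in it, so by (1), sampling loses at most 4. Unwrapping errors before the window only add a constant. Thus $\hat D>2\kappa+1$, and the probe rejects the pair.

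If one particle of the pair is in the background, condition on the other and use Case 1. Otherwise use Case 2. Allowing for the density bound, each background voter accepts with probability at most $C\sigma^2\bar\rho(T)$. An edge requires more than a fraction $\gamma$ of all voters to be accepting background voters. Markov's inequality gives (2).

A union bound over pairs gives the first claim in (c). Extending the record can only delete edges, and $\bar\rho(T)\to0$. This gives the second claim. ∎

**Remark 1.** The majority rule may be replaced by any quorum $\tau$. The same proof applies if each vortex holds less than a fraction $1-\tau$ of the voters and the background holds at least $1-\tau+\gamma$. A suitable quorum exists whenever the background holds a larger share of the voters than each single vortex, by a margin.

**Remark 2.** Proposition 1 allows any trajectory $y$. Bound (2) therefore holds for every pair containing a background particle even if (S) fails, or if some particles lie in neither $B$ nor a vortex.

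**Remark 3.** If the background is exponentially mixing of all orders, in the sense stated in Appendix C, then $C\bar\rho(T)$ can be replaced by $C'e^{-c\sqrt T}$. Exact recovery then needs only $T=O(\log^2n)$.

### C. The number of vortices

For vortices of a fixed minimum share, the required observation time does not depend on $n$.

**Corollary 1.** *In the setting of Theorem 1, let every vortex contain at least $\eta n\ge4$ particles.*

*(a) With probability at least $1-16\varepsilon/\eta^2$, the matrix $A$ has exactly $k$ eigenvalues above $\eta n/2$.*

*(b) Let $0<\alpha<1/2$ and $h=\lceil\eta^{-1}\log(1/(\eta\alpha))\rceil$, and suppose $h\varepsilon/\alpha\le\eta/4$. With probability at least $1-2\alpha$, Algorithm 2 reports exactly $k$ vortices and misassigns at most a fraction $h\varepsilon/\alpha$ of the particles.*

*Proof.* Let $A^*$ be the adjacency matrix without false edges. Its eigenvalues are the $k$ vortex sizes, together with ones and zeros. By (2), $\mathbb E\|A-A^*\|_F^2\le n^2\varepsilon$. Hence $\|A-A^*\|_F<\eta n/4$ with the probability stated in (a), and Weyl's inequality completes that part.

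For (b), every vortex contains a pivot except with probability $\eta^{-1}e^{-h\eta}\le\alpha$. Call a particle *bad* if it has a false edge to a pivot. The expected number of bad particles is at most $nh\varepsilon$. Except with probability $\alpha$, there are therefore at most $nh\varepsilon/\alpha\le\eta n/4$ of them.

All other particles of a vortex are assigned to its first pivot, giving a group of at least $3\eta n/4$ members. Any remaining group consists of bad particles and at most one background pivot. It has at most $1+\eta n/4\le\eta n/2$ members and is discarded. Only bad particles can be misassigned. ∎

### D. Optimality of the rate

**Theorem 2.** *Let a flow and a decomposition satisfy (V), (M) and (S). Suppose that $V_1$ contains material regions of every smaller positive area that satisfy (V) and contain $c_1$. Let the particles be independent and uniform in $M$.*

*Then the same flow has a second decomposition satisfying these hypotheses with $\min(1,2\rho)$ and $p_0/2$. For one of the two decompositions, any method errs on whether two given particles share a vortex with probability at least*

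$$\frac{|V_1|}{2|M|^2}\min\Big(\frac16,\frac{|V_1|}2\Big)\,\rho(T).$$

*Proof.* Let $u=\min(\rho(T)/6,|V_1|/2)$. Shrink $V_1$ to an admissible region of area $|V_1|-u$, and add the removed collar to the background. The new background measure differs from $\mu$ by at most $u$ in total variation. Each covariance in (M) therefore changes by at most

$$6u\|\phi\|\|\psi\|\le\rho(t-s)\|\phi\|\|\psi\|.$$

The fraction in (S) decreases by at most a factor of two.

The data have the same law under both decompositions. The correct answers differ when one particle lies in the collar and the other in the shrunken vortex. This event has probability at least $u|V_1|/|M|^2$. The two error probabilities add up to at least this value, and $\rho(T)\le1$ gives the stated bound. ∎

If $t^a\rho(t)$ is nondecreasing for some $a<1$, then $\bar\rho(T)\le\rho(T)/(1-a)$. The two theorems then match up to constants, provided the background exceeds half of the domain and $q$ is at least a suitable multiple of $\log T$. In particular, for $\rho(t)\asymp t^{-a}$ with $0<a<1$, the optimal error has order $T^{-a}$. Numerical studies of trapping near Hamiltonian islands point to this range of exponents [18].

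### E. A linked-twist flow

We now verify the hypotheses in an explicit flow. Let $O_\pm=(\pm1,0)$. Let $f(r)$ equal 1 for $r\le2$, equal 0 for $r\ge\sqrt7$, and be affine in between.

In the first half of each period, the circle of radius $r$ about $O_-$ turns uniformly through the angle $-2\pi f(r)$. In the second half, the circle of radius $r$ about $O_+$ turns through $2\pi f(r)$. The velocity is Lipschitz and incompressible.

Let $B$ be the union of the two annuli $2<|x-O_\pm|<\sqrt7$. Springham and Wiggins proved that the period map on $B$ is isomorphic to a Bernoulli shift [19, Theorem 1.1]. Hence (M) holds.

The holes of $B$ are a lens and two crescents:

$$V_0=\{|x-O_-|\le2,\ |x-O_+|\le2\},\qquad V_\pm=\{|x-O_\pm|\le2,\ |x-O_\mp|\ge\sqrt7\}.$$

They move rigidly, and every exterior point of each lies on a ray that misses it. Thus (V) holds with $\kappa=2\pi$. The circular-segment formula shows that $B$ occupies about 55% of the union of the two large discs.

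To check (S), choose interior markers. For $w\in\partial V_-$, the angle $\theta_{c_-w}-\theta_{c_+w}$ changes by $-2\pi$ in the first half-period and has no net change in the second. For $w\in\partial V_0$, the angle $\theta_{c_0w}-\theta_{c_\pm w}$ is constant while $V_0$ and $V_\pm$ turn together. It changes by a full turn in the other half-period. The criterion of Appendix A now gives (S).

Theorem 1 therefore applies, with almost sure exact recovery from two particles per vortex. The lens has the nested subregions required in Theorem 2. The hypotheses persist if the stirring speed varies aperiodically between positive bounds.

Distances are misleading in this flow. The tips of $V_-$ start at $(-3/4,\pm\sqrt{63}/4)$ and remain $\sqrt{63}/2>3.96$ apart. The center of the lens is always within $1+\sqrt7<3.65$ of each tip. If these three points are sampled, the graph of [2] ties each tip more strongly to the foreign vortex than to the other tip, for every $T$. Any distance threshold that joins the tips also joins them to the lens. The same is true for all nearby particle positions.

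## V. Conclusion

We have replaced the distance between trajectories by their winding relative to probe particles. For planar flows, this turns the separation of vortices from an incoherent background into a problem with a provable solution. The number of vortices is recovered, sparse and slightly noisy data are allowed, and the error has optimal order for slowly mixing backgrounds.

The results have limits. They are two-dimensional and assume a single mixing background. The window length obtained in Appendix B is far too large for numerical use, so we claim the rate in $T$ and not a practical constant. Bound (5) is explicit once a window length and a winding probability are known for a given flow. We have not tested the algorithms numerically. Such tests, sharper constants and an extension to three dimensions remain open.

## Appendix A: Geometric criteria

*Criteria for (V).* If a ray from $z$ misses a region, the argument has a branch on that region with values in an interval of length $2\pi$.

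For a $C^2$ boundary with total absolute curvature $\mathcal K$, we recall the classical argument of Radon. Let $N(\varphi)$ count the intersections of the boundary with the line through $z$ in direction $\varphi$. The total variation of $\arg(\,\cdot-z)$ along the boundary is $\int_0^\pi N(\varphi)\,d\varphi$. By Rolle's theorem, $N(\varphi)$ is at most the number of tangents parallel to this line, and the integral of that number is $\mathcal K$. For exterior $z$, the argument is single-valued and attains its extrema on the boundary. Its oscillation is therefore at most $\mathcal K/2$.

*Criterion for (S).* Consider a window $I=[s,s+L_0]$. Suppose that a material point $w$, for example on $\partial V_a$, stays at least $r$ from both markers and satisfies $D_I(c_a,c_b|w)\ge6\kappa+8$.

Any $z$ with $|z(s)-w(s)|\le re^{-L_0}/5$ stays within $r/5$ of $w$ during $I$. Each of its two angles differs from that of $w$ by less than $1/4$, so $D_I(c_a,c_b|z)\ge6\kappa+7$. Hence (S) holds if, for every pair of vortices and every window, such a disc contains background of $\mu$-measure at least $p_0$.

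## Appendix B: Proof of Proposition 1

### 1. Three elementary estimates

Since area is preserved and $|B|\ge1$, a background particle lies in a given disc of radius $r$ with probability at most $\pi r^2$, at any time.

Suppose that $x$ and $z$ are at least $\delta$ apart at the start of a window of length $\ell$. By Gronwall's inequality, their distance stays above $\delta e^{-\ell}$, and perturbations grow by at most $e^\ell$. Thus, uniformly over the window, $\theta_{xz}(t)$ is locally Lipschitz in either starting position, with constant $e^{2\ell}/\delta$. We remove close pairs with the cutoff

$$\chi_\delta(r)=\min\{1,(r/\delta-1)_+\}.$$

Finally, let $\Phi,\Psi$ be functions of two positions, with norm at most $H$ in each variable when the other is fixed. For independent $X,Z$ of law $\mu$,

$$\big|\operatorname{Cov}\big(\Phi(X(s),Z(s)),\Psi(X(t),Z(t))\big)\big|\le2H^2\rho(|t-s|). \tag{B1}$$

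To see this, apply (M) to the covariance conditional on $Z$, and then to the covariance of the two conditional means. The latter are functions of $Z(s)$ and $Z(t)$ with norm at most $H$.

### 2. One time scale

Let $X,Z,X',Z'$ be independent with law $\mu$, and set

$$\beta(t)=\theta_{XZ}(t)-\theta_{X'Z'}(t).$$

Write $\langle\cdot\rangle_J$ for the time average over $J$. Divide a window $J$ into $N$ consecutive blocks $J_1,\dots,J_N$ of length $\ell$, and define

$$w_i(X,Z)=\exp\big(\mathrm i\langle\theta_{XZ}\rangle_{J_i}\big).$$

This does not depend on the branch of the argument. It is determined by the two positions at the start of $J_i$, and it satisfies

$$w_i(Z,X)=-w_i(X,Z).$$

Multiply $w_i$ by $\chi_{1/10}$ of the separation at the start of $J_i$. The product is still antisymmetric, so it has mean zero. Its norm in each variable is at most $30e^{2\ell}$, and it differs from $w_i$ with probability at most $4\pi/100$. By (B1), the numbers $c_{ij}=\mathbb E\,w_i\bar w_j$ satisfy

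$$|c_{ij}|\le0.26+1800\,e^{4\ell}\rho(|i-j|\ell).$$

Since $\rho\to0$, there is an integer $N=N(\ell)$, depending only on $\ell$ and $\rho$, for which

$$N^{-2}\sum_{i,j}|c_{ij}|\le\tfrac12 .$$

Put $\beta_i=\langle\beta\rangle_{J_i}$. Independence of the two pairs gives

$$\mathbb E\,e^{\mathrm i(\beta_i-\beta_j)}=|c_{ij}|^2\le|c_{ij}|.$$

Using $u^2\ge2-2\cos u$, we obtain

$$\mathbb E\,\frac1N\sum_i\big(\beta_i-\langle\beta\rangle_J\big)^2=\frac1{2N^2}\sum_{i,j}\mathbb E(\beta_i-\beta_j)^2\ge1-\frac1{N^2}\sum_{i,j}|c_{ij}|\ge\frac12. \tag{B2}$$

### 3. Adding the scales

Define the expected temporal variance

$$\mathcal V(J)=\mathbb E\big\langle(\beta-\langle\beta\rangle_J)^2\big\rangle_J .$$

The variance on $J$ is the mean variance within blocks plus the variance of the block means. By (B2),

$$\mathcal V(J)\ge\frac1N\sum_i\mathcal V(J_i)+\frac12 .$$

Set $\ell_0=1$ and $\ell_{r+1}=N(\ell_r)\ell_r$. By induction, $\mathcal V(J)\ge r/2$ for every window of length $\ell_r$. A variance is at most one quarter of the squared oscillation, so

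$$\mathbb E(\operatorname{osc}_J\beta)^2\ge2r. \tag{B3}$$

### 4. From four particles to three

Up to an additive constant,

$$\beta=(\theta_{XZ}-\theta_{X'Z})+(\theta_{ZX'}-\theta_{Z'X'}).$$

Apply the triangle inequality through the fixed trajectory $y$ to each bracket:

$$\operatorname{osc}_J\beta\le D_J(X,y|Z)+D_J(X',y|Z)+D_J(Z,y|X')+D_J(Z',y|X').$$

All four terms have the law of $D=D_J(X,y|Z)$. Minkowski's inequality and (B3) give $\mathbb ED^2\ge r/8$.

Choose $r=\lceil16R^2\rceil$ and $L=\ell_r$. Since $D\le2L$,

$$2R^2\le\mathbb ED^2\le R^2+4L^2\,\mathbb P(D>R).$$

The proposition follows with $p=R^2/(4L^2)$. ∎

## Appendix C: From one window to the whole record

We derive (5) from (4). If $T<L$, the right side of (5) exceeds 1, so assume $T\ge L$. For a window $I=[s,s+L]$, define

$$g_I=\chi_\delta\big(|X(s)-Z(s)|\big)\,\chi_\delta\big(|y(s)-Z(s)|\big)\,\min\big\{1,\big(D_I(X,y|Z)-2\kappa-6\big)_+\big\}.$$

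If $g_I>0$, the window is decisive. By (4) and the choice of $\delta$,

$$\mathbb Eg_I\ge p-8\pi\delta^2=p/2 .$$

The variable $g_I$ is a function of $X(s)$ and $Z(s)$. By Appendix B 1, its norm in either position is at most

$$1+(2+4e^{2L})/\delta\le H:=7e^{2L}/\delta .$$

Take the $N=\lfloor T/L\rfloor$ consecutive windows of length $L$. Estimate (B1) applies to them, and it also holds when $X$ is fixed. Chebyshev's inequality gives

$$\mathbb P\Big(\sum_I g_I=0\Big)\le\frac{16H^2}{p^2}\cdot\frac1N\sum_{j=0}^{N-1}\rho(jL).$$

The last sum is at most $1+L^{-1}\int_0^T\rho\le2T\bar\rho(T)$, and $N\ge T/(2L)$. The probability is therefore at most

$$64H^2Lp^{-2}\bar\rho(T)=64\cdot49\cdot16\pi\,Le^{4L}p^{-3}\bar\rho(T),$$

which proves (5).

For Remark 3, assume in addition that there are $C_0\ge1$ and $c_0>0$ with

$$\Big|\mathbb E\prod_{j=1}^r\phi_j(X(s_j))-\prod_{j=1}^r\mathbb E\phi_j(X(s_j))\Big|\le C_0^r\,e^{-c_0\Delta}\prod_{j=1}^r\|\phi_j\|$$

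for all $r$ and all times $s_j$ separated by at least $\Delta$. Take $r$ windows whose starting times are $(T-L)/r$ apart. Apply this assumption to the functions $1-g_I$, first conditionally on $Z$ and then to the conditional means. This gives

$$\mathbb P(\text{no decisive window})\le\mathbb E\prod_I(1-g_I)\le(1-p/2)^r+2(C_0H)^re^{-c_0(T-L)/r}.$$

Choosing $r$ as a sufficiently small multiple of $\sqrt T$ yields the bound $C'e^{-c\sqrt T}$. ∎
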